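\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Points of maximal arithmetic degree]
{Points of maximal arithmetic degree over arbitrary function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Matsuzawa, Sano and Shibata showed that a dominant rational self-map over $\overline{k(t)}$ has densely many points, with disjoint orbits, whose arithmetic degree equals the dynamical degree, provided that $k$ is uncountable and of characteristic zero.
We prove that, in any characteristic, this statement is true if and only if $k$ has infinite transcendence degree.
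For every other $k$ we find the exact dimension in which it breaks down for birational maps.
It holds up to dimension three, and in each dimension at least four there is a birational map whose dynamical degree is attained at no point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $k$ be an algebraically closed field, and let $f: X \dashrightarrow X$ be a dominant rational self-map of a projective variety over $K=\overline{k(t)}$.
Fix an ample divisor $H$ and an associated height $h \geq 1$.
The geometric complexity of $f$ is measured by the dynamical degree
$$\delta_f=\lim_{n\to\infty}((f^n)^*H\cdot H^{\dim X-1})^{1/n}.$$
The complexity of a single orbit is measured by the arithmetic degree of Kawaguchi and Silverman \cite{KS},
$$\alpha_f(P)=\lim_{n\to\infty}h(f^n(P))^{1/n}.$$
The corresponding upper and lower limits are written $\overline\alpha_f(P)$ and $\underline\alpha_f(P)$.
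One always has $\overline\alpha_f(P)\le\delta_f$ (see \cite{Mat}, \cite{Xie23}, and \cite{HS} for a recent refinement).

Matsuzawa, Sano and Shibata \cite[Theorem 7.2]{MSS} proved that this bound is attained when $k$ is uncountable and of characteristic zero.
More precisely, they found a set $S$ of points with well-defined orbits such that
\begin{itemize}
\item[($*$)] $S$ is Zariski dense, the orbits of its points are pairwise disjoint, and $\alpha_f(P)$ exists and equals $\delta_f$ for every $P\in S$.
\end{itemize}
Their points correspond to curves avoiding countably many indeterminacy loci, which is why $k$ is taken uncountable.

Over countable fields less is known.
Over $\overline{\mathbb Q}$, Sano and Shibata \cite{SS} obtained ($*$) for surjective morphisms with $\delta_f>1$.
For rational maps, Matsuzawa and Xie \cite{MX} found densely many points with $\alpha_f(P)\ge\delta_f-\epsilon$.
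They asked whether $\epsilon$ can be removed, and observed that it cannot if there is a family of maps whose dynamical degree drops at every algebraic parameter.

In this article we determine the fields $k$ over which the theorem of \cite{MSS} is true.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of any characteristic.
\begin{itemize}
\item[(i)] If $k$ has infinite transcendence degree over its prime field, then every dominant rational self-map over $\overline{k(t)}$ admits a set $S$ satisfying $(*)$.
\item[(ii)] For every $k$, the same holds for all birational self-maps in dimension at most $3$. In characteristic zero it also holds for all dominant rational self-maps in dimension at most $2$.
\item[(iii)] If $k$ has finite transcendence degree, then for every $d\ge4$ there is a birational self-map $f$ of a smooth projective rational $d$-fold over $\overline{k(t)}$ such that $\overline\alpha_f(P)<\delta_f$ for every point $P$ with well-defined orbit.
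\end{itemize}
\end{thm}

Thus infinite transcendence degree is the necessary and sufficient hypothesis on $k$.
For birational maps the answer is complete in each dimension: $(*)$ can always be achieved in dimension $d$ if and only if $d\le3$ or $k$ has infinite transcendence degree.
When the transcendence degree is finite, we do not settle the case of non-invertible maps of threefolds, nor that of non-invertible maps of surfaces in positive characteristic.

Parts (i) and (ii) are contained in Theorem \ref{thm_orbit}.
They rest on a sufficient condition for $\alpha_f(P)=\delta_f$ (Theorem \ref{thm_suff}), which we deduce from Xie's recursive inequality \cite{Xie24} by the method of \cite{MW} and \cite{MX}.
Threefolds with no invariant function are treated along the lines of \cite{MX}.
For the other threefolds we need a specialization theorem for birational maps of surfaces (Theorem \ref{thm_family}).

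For (iii) we construct a one-parameter family of Cremona transformations of $\mathbb P^3$ whose dynamical degree drops at all but finitely many parameters (Theorem \ref{thm_drop}).
By Theorem \ref{thm_family}, there is no such family of birational maps of surfaces.
In our family the orbit of a contracted plane runs a counter machine which lists all polynomials in the parameter, and the vanishing of any one of them lowers the dynamical degree.
An earlier phenomenon of this kind is Xie's plane map over $\mathbb Z$ whose dynamical degree drops modulo every prime \cite{Xie15}.

\begin{notation}
\begin{itemize}
\item[]
\item A \emph{dynamical system} $(X,f)$ is a projective variety of positive dimension, possibly singular, with a dominant rational self-map. Pull-backs by rational maps are taken on a model where the maps become morphisms. For dynamical degrees in arbitrary characteristic see \cite{Dan}, \cite{Tru}.
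\item $I_f$ is the indeterminacy locus. For $U\subset X$ open, $U_f$ is the set of $P\in U(K)$ with $f^n(P)\in U\setminus I_f$ for all $n\ge0$.
\item A \emph{field of definition} is a finitely generated subfield of $K$, together with a model over it of the objects considered.
\item Valuations may have any rank. The letter $\Omega$ denotes a set which is open for the topology of a nontrivial valuation of $K$. All other topological terms refer to the Zariski topology.
\end{itemize}
\end{notation}

\section{Heights and orbits over function fields}\label{sec2}

This section collects the tools that replace uncountability.
We use the following facts on heights. For the first three see \cite[Chapter 4]{Lan}, and for the last see \cite[Proposition 2.10]{Xie23}.
\begin{itemize}
\item[(H1)] For a rational map $\phi:X\dashrightarrow X'$ and ample heights $h,h'\ge1$, there is a constant $C$ with $h'\circ\phi\le Ch$ outside $I_\phi$.
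\item[(H2)] The height of an effective $\mathbb R$-divisor is bounded below outside its support.
\item[(H3)] On a smooth projective curve, if $\deg D'>0$, then $h_D/h_{D'}\to\deg D/\deg D'$ as $h_{D'}\to\infty$.
\item[(H4)] $\overline\alpha_f(P)\le\delta_f$ for all $P\in X_f$.
\end{itemize}

\begin{defn}
A dynamical system $(X,f)$ has \emph{property} (M) if, for every dense open $U\subset X$, some subset $S\subset U_f$ satisfies $(*)$.
\end{defn}

\begin{lem}\label{lem_red}
Property {\rm(M)} is invariant under birational conjugation.
If it holds for some iterate $f^r$, then it holds for $f$.
\end{lem}

\begin{proof}
By (H1), the upper and lower arithmetic degrees of a point of $U_f$ do not depend on the compactification of $U$. This gives the first assertion.

For the second, apply (M) for $f^r$ to the open set of points $x$ such that $x,\dots,f^{r-1}(x)\in U\setminus I_f$.
We get a dense set $S\subset U_f$, and $\alpha_f=\delta_f$ on $S$ by (H1).
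Call two points of $S$ equivalent if their $f$-orbits meet.
If $f^a(P)=f^b(Q)$ and $f^{a'}(P')=f^{b'}(Q)$ with $a-b\equiv a'-b' \bmod r$, then the $f^r$-orbits of $P$ and $P'$ meet.
So each class has at most $r$ elements.
Hence $S$ is a union of $r$ subsets, each having pairwise disjoint $f$-orbits, and one of them is dense.
\end{proof}

The first part of the next lemma is the argument of Amerik \cite{Ame}.

\begin{lem}\label{lem_omega}
For every dense open $U\subset X$ there are a nontrivial valuation of $K$ and a nonempty open set $\Omega\subset X(K)$ contained in $U_f$.
If $K$ has finite transcendence degree over $\mathbb Q$, we can moreover find $N\ge1$ such that the $f^N$-orbit of every point of $\Omega$ has irreducible closure.
\end{lem}

\begin{proof}
Take a smooth affine open $U'\subset U$ on which $f:U'\to U$ is a morphism.
Spread these data out over a finitely generated ring $R\subset K$ containing $t$, so that $U'$ is smooth over $R$, the fibers are geometrically irreducible, and $f$ is dominant on each fiber.
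Take a maximal ideal of $R$, with residue field $\mathbb F_q$, and a valuation ring $\mathcal O\supset R$ of $K$ centered at it.

By Hrushovski's theorem, a dominant correspondence of an irreducible variety over $\overline{\mathbb F}_q$ meets the graph of every sufficiently high power of Frobenius \cite[Theorem 0.1]{Var}.
So there is $\bar a\in U'(\overline{\mathbb F}_q)$ such that $f(\bar a)$ is conjugate to $\bar a$ over $\mathbb F_q$.
The orbit of $\bar a$ then stays in $U'$.
Let $\Omega$ be the set of points of $U'(\mathcal O)$ reducing to $\bar a$.
It is nonempty by Hensel's lemma, and it is contained in $U_f$.

For the second assertion we use the $p$-adic interpolation of iterates (\cite{Poo}, \cite[Proposition 3.24]{Xie25}), applied to $U$.
It provides an embedding $K\subset\mathbb C_p$, an integer $N$, and an open polydisc in $U(\mathbb C_p)$ whose points $P$ have well-defined orbits in $U$, such that $n\mapsto f^{Nn}(P)$ extends to an analytic map on the closed unit disc.
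Analytic functions on that disc form a domain, and a nonzero one has finitely many zeros.
So the closure of the $f^N$-orbit is irreducible.
We let $\Omega$ be the set of $K$-points of the polydisc.
\end{proof}

\begin{lem}\label{lem_points}
Let $\Gamma\subset X$ be an irreducible curve meeting an open set $\Omega\subset X(K)$, and let $K_0$ be a field of definition of $(X,f)$.
\begin{itemize}
\item[(i)] There is a field of definition $K_1\supset K_0$ such that, for every large prime $\ell$, the points $P\in\Gamma\cap\Omega$ with $[K_1(P):K_1]$ finite and divisible by $\ell$ have unbounded height.
In particular, $\Omega$ is Zariski dense.
\item[(ii)] Assume that $\Omega\subset U_f$ and that $f|_U$ is a quasi-finite morphism. Then the points of $\Gamma\cap\Omega$ whose orbit contains no $K_0$-rational point have unbounded height.
\end{itemize}
\end{lem}

\begin{proof}
(i) On the normalization of $\Gamma$, take a point over $\Omega$ and a nonconstant function $\phi$ with no other pole.
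By continuity of roots, there is $c\in K^\times$ such that all points with $|\phi|\ge|c|$ lie over $\Omega$.
Choose $\tau\in\{t,t^{-1}\}$ with $|\tau|\ge1$, and let $K_1$ be a field of definition of all these data.
For large $\ell$, the element $\tau$ is not an $\ell$-th power in $K_1$.
The points with $\phi(P)=c\tau^{n+1/\ell}$, $n\ge1$, then have the required properties.
The density of $\Omega$ follows because any two points of $X$ lie on an irreducible curve.

(ii) We may assume that $U$ is defined over $K_1$.
Take $\ell$ larger than the lengths of the fibers of $f|_U$.
Then $[K_1(x):K_1(f(x))]<\ell$ for $x\in U$.
So if $\ell$ divides the degree of $P$ over $K_1$, it divides the degree of every $f^n(P)$.
\end{proof}

\section{A sufficient condition}\label{sec3}

Throughout this section $X$ is normal, $H$ is very ample, and $\delta=\delta_f>1$.
We show that one inequality between two heights on a dense orbit, lying in a suitable open set, forces maximal growth.

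Let $\lambda_i$ be the $i$-th dynamical degree of $f$.
The ratios $\lambda_i/\lambda_{i-1}$ are non-increasing, and the first is $\delta$.
Let $\mu$ be the maximum of $1$ and of those ratios which are smaller than $\delta$.
Xie's inequality (\cite[Remark 3.7]{Xie24}; see also \cite[Section 3]{MX}), which is valid over any field, implies that for $0<\zeta<\delta$ and all large $m$ the class
$$(f^{2m})^*H+(\delta\mu)^mH-\zeta^m(f^m)^*H$$
is big.

Call a pair $(\beta,\gamma)$ \emph{admissible} if $\mu<\beta<\gamma<\delta$ and $\beta\gamma>\delta\mu$.
Given $\beta\in(\mu,\delta)$, this holds for all $\gamma<\delta$ close to $\delta$.
For an admissible pair and all large $m$, taking $\zeta>\gamma$ shows that
$(f^{2m})^*H+(\beta\gamma)^mH-(\beta^m+\gamma^m)(f^m)^*H$ is big.
By (H2), there are a dense open set $V$ and a constant $c\ge0$ such that
$$w(x)=h(f^m(x))-\beta^mh(x)-c$$
satisfies
\begin{equation}\label{eq_rec}
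w(f^m(x))\ge\gamma^mw(x)\qquad(x\in V\cap X_f).
\end{equation}
If $(X,f,H)$ is defined over $K_0$, we can take $V$ defined over $\overline{K_0}$.
We fix one choice of $\beta,\gamma,m,V,w$.

\begin{defn}
A point $P\in V_f$ is \emph{expanding} if $w(f^i(P))>0$ for some $i\ge0$.
\end{defn}

By \eqref{eq_rec} and (H1), an expanding point satisfies $\underline\alpha_f(P)\ge\gamma>1$.

\begin{thm}\label{thm_suff}
\begin{itemize}
\item[]
\item[(i)] For every $\gamma'\in(1,\delta)$ there is a dense open set $V'$, defined over $\overline{K_0}$, with the following property. If $P$ is expanding and $\{n\mid f^n(P)\notin V'\}$ has density zero, then $\underline\alpha_f(P)\ge\gamma'$.
\item[(ii)] If $P$ is expanding and its orbit is Zariski dense, then $\alpha_f(P)$ exists and equals $\delta_f$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Set $h_n=h(f^n(P))$.
By \eqref{eq_rec}, $h_{i+(j+1)m}\ge\beta^mh_{i+jm}$ for all $j\ge0$.
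Also $h_{n+1}\le Ch_n$, with $C\ge1$ independent of $P$.
Hence
\begin{equation}\label{eq_unif}
h_{n+l}\ge C^{-2m}\beta^lh_n\qquad(n\ge i,\ l\ge0).
\end{equation}
Take an admissible pair $(\beta_1,\gamma_1)$ with $\beta_1<\beta$ and $\gamma_1>\gamma'$.
Take $m_1$ large enough for \eqref{eq_rec}, and such that
$$C^{-2m}\beta^{m_1}\ge4\beta_1^{m_1},\qquad \gamma_1^{m_1}\ge2(\gamma')^{m_1}.$$
Let $V'$ and $w_1$ be the corresponding open set and function. They do not depend on $P$.

For large $n$, \eqref{eq_unif} gives $h_{n+2m_1}\ge h_{n+m_1}$ and $w_1(f^n(P))\ge h_{n+m_1}/2$.
If in addition $f^n(P)\in V'$, then
$$h_{n+2m_1}\ge w_1(f^{n+m_1}(P))\ge\gamma_1^{m_1}w_1(f^n(P))\ge(\gamma')^{m_1}h_{n+m_1}.$$
Multiplying these inequalities over the large multiples $n$ of $m_1$, we obtain $\underline\alpha_f(P)\ge\gamma'$.

(ii) As in the treatment of surfaces in \cite{Xie24}, we use the weak dynamical Mordell--Lang theorem \cite[Corollary 1.5]{BGT}.
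It says that the set of times at which an orbit visits a closed set is a union of finitely many arithmetic progressions and a set of density zero.
For a dense orbit and a proper closed set, no infinite progression can occur.
So (i) applies for every $\gamma'$, and we conclude by (H4).
\end{proof}

Expanding points are found on curves, by the argument of \cite{MX}.

\begin{lem}\label{lem_curve}
There is a dense open set $W\subset V$ such that every point of $W$ lies on an irreducible curve $\Gamma$ for which all points of $\Gamma\cap V_f$ of sufficiently large height are expanding.
\end{lem}

\begin{proof}
Set $d=\dim X$, and take $l$ such that
$$\rho=((f^{lm})^*H\cdot H^{d-1})/(H^d)>\beta^{lm}.$$
A general intersection $\Gamma$ of $d-1$ members of $|H|$ is an integral curve disjoint from $I_{f^{lm}}$.
Such curves cover a dense open subset $W$ of $V$.
By (H3), $h(f^{lm}(P))/h(P)\to\rho$ as $h(P)\to\infty$ on $\Gamma$.
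But if $w(f^{jm}(P))\le0$ for $0\le j<l$, then $h(f^{lm}(P))\le\beta^{lm}h(P)+O(1)$.
\end{proof}

\section{Families of birational maps of surfaces}\label{sec4}

We now prove the specialization theorem needed for threefolds with an invariant function.
The size of the set of parameters at which the dynamical degree drops was studied by Call and Silverman \cite{CS18}, who bounded its height in certain explicit families.

\begin{thm}\label{thm_family}
Let $Y$ be a curve over $K$, and let $f_\eta$ be a birational self-map of a geometrically integral projective surface over $K(Y)$, with $\delta_{f_\eta}>1$.
Then its specializations satisfy $\delta_{f_y}=\delta_{f_\eta}$ for infinitely many $y\in Y(K)$.
\end{thm}

We are free to delete finitely many points from $Y$, to replace $Y$ by a finite cover, and to change the birational model.
By Diller--Favre (\cite[Theorem 0.1]{DF}; see \cite{Rog} for arbitrary characteristic), we may assume that the surface is smooth and that $f_\eta$ is algebraically stable.
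This means that no point of $I_{f_\eta^{-1}}$ is carried into $I_{f_\eta}$ by zero or more applications of $f_\eta$.
It implies $(f_\eta^n)^*=(f_\eta^*)^n$ on the Picard group of the surface.

So we have a smooth projective family $\mathcal X\to Y$ and a fiberwise birational map $f$ such that $I_f$ and $I_{f^{-1}}$ are finite unions of sections.
Fix a normal projective closure $\overline{\mathcal X}\to\overline Y$, an ample divisor $H$ on it with height $h\ge1$, and a height $h_Y\ge1$ of degree one on the smooth projective curve $\overline Y$.

A \emph{connection} over $y$ is a sequence $x_0,\dots,x_N\in\mathcal X_y$ with $x_{n+1}=f(x_n)$, such that $x_n\in I_{f^{-1}}$ exactly for $n=0$, and $x_n\in I_f$ exactly for $n=N$.
Then $f$ is a local isomorphism of $\mathcal X$ at $x_0,\dots,x_{N-1}$.
If there is no connection over $y$, then $f_y$ is algebraically stable.
Since $I_f$ meets the fibers in finite sets, pull-back of line bundles by $f$ commutes with restriction to fibers.
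So in this case $f_y^n$ and $f_\eta^n$ have the same degree for all $n$, and $\delta_{f_y}=\delta_{f_\eta}$.

\begin{lem}\label{lem_conn}
After shrinking $Y$ and passing to a finite cover, there is a constant $C$ such that $h(x_n)\le Ch_Y(y)$ for every point $x_n$ of every connection over every $y$.
\end{lem}

\begin{proof}
In this proof the implied constants are independent of $y$ and of the connection.
The points $x_0$ and $x_N$ lie on fixed sections.
So by (H1), $h(x_n)=O(h_Y(y))$ whenever $n$ is within a bounded distance of $0$ or $N$.

Since $\delta_{f_\eta}>1$, there is $m$ with $\deg_Hf_\eta^{2m}>6\deg_Hf_\eta^m$.
On the generic fiber, the nef class $A=(f^m)^*H+(f^{-m})^*H$ then satisfies $A^2>2A\cdot3H$.
So $A-3H$ is big there, by Siu's inequality.
A multiple of it becomes effective on the total space after adding the pull-back of a divisor on $\overline Y$.
Let $E\subset\mathcal X$ be a divisor containing $I_{f^m}$, $I_{f^{-m}}$ and the image of this effective divisor.
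By (H2),
\begin{equation}\label{eq_convex}
h(f^m(x))+h(f^{-m}(x))\ge3h(x)-O(h_Y(y))\qquad(x\in\mathcal X_y\setminus E).
\end{equation}
We may assume that each component of $E$ dominates $Y$, and that its normalization is a smooth family of connected curves.

Let $x_j$ be a point of maximal height in a connection.
We may assume that $j$ is far from $0$ and $N$.
If $x_j\notin E$, then \eqref{eq_convex} gives $h(x_j)=O(h_Y(y))$.
Otherwise $x_j$ lies on a component $D$ of $E$, and there are three cases.

\emph{Case 1: some $f^n$, $n\in\mathbb Z$, contracts $D$.}
Then $f^n$ is a local isomorphism at no point of $D$.
This is impossible when $j$ is at distance at least $|n|$ from $0$ and $N$.

\emph{Case 2: $D$ is never contracted and is not periodic.}
Let $D_n=f_\eta^n(D_\eta)$.
For large $n$ this curve is not contained in $E$, so
$$(H\cdot D_{n+m})+(H\cdot D_{n-m})\ge3(H\cdot D_n).$$
Taking upper limits shows that $(H\cdot D_n)$ is unbounded.
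Fix $n$ with $(H\cdot D_n)>2(H\cdot D_0)$.
Then $(f^n)^*H-2H$ has positive degree on $D_\eta$.
As before we get
$$h(f^n(x))\ge2h(x)-O(h_Y(y))$$
for $x\in D$ outside a finite union of curves.
We remove the vertical ones by shrinking $Y$, and on the others $h=O(h_Y)$ by (H3).
By maximality, $h(x_j)=O(h_Y(y))$.

\emph{Case 3: $D$ is never contracted and is periodic.}
Let $\nu:\widetilde D\to D$ be the normalization.
After shrinking $Y$, some $f^r$ induces an automorphism $\varphi$ of $\widetilde D$ over $Y$.
If $\nu(p)=x_j$, then $x_{j+rl}=\nu(\varphi^l(p))$ whenever $0\le j+rl\le N$.
The first and the last of these points have height $O(h_Y(y))$.

After multiplying $r$ by an integer and changing the base, $\varphi$ is the identity, a translation of an elliptic curve, or one of the maps $p\mapsto cp$, $p\mapsto p+c$ of $\mathbb P^1$ with $c\in K(Y)$.
The identity needs no argument.
In the other cases, let $\hat h$ be the N\'eron--Tate height or the standard height on the fibers.
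Then $\hat h+h_Y$ and $h\circ\nu$ are bounded by multiples of each other.
This follows from (H1) and, in the elliptic case, from the fact that $\hat h$ differs from a Weil height by $O(h_Y)$ \cite[Theorem 3.1]{CS93}.
In the elliptic and multiplicative cases, $l\mapsto\hat h(\varphi^l(p))$ is convex.
In the additive case its values differ by at most $\hat h(c(y))=O(h_Y(y))$, because the integers lie in $k$.
So $h(x_j)=O(h_Y(y))$ in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_family}]
Fix sections $a\subset I_{f^{-1}}$ and $b\subset I_f$.
Let $B$ be the set of $y$ with a connection from $a(y)$ to $b(y)$.
Let $\sigma_n:\overline Y\to\overline{\mathcal X}$ be the section $f_\eta^n(a)$.
By stability $\sigma_n\ne b$ for all $n$.
Along such a connection we have $x_n=\sigma_n(y)$, and in particular $\sigma_N(y)=b(y)$.

Assume that $\deg\sigma_n^*H$ is unbounded.
Fix $n$ for which it exceeds the constant $C$ of Lemma \ref{lem_conn}.
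Connections with $N<n$ exist over only finitely many $y$.
The other $y\in B$ satisfy $h(\sigma_n(y))\le Ch_Y(y)$.
By (H3), $B$ has bounded height.

Assume that $\deg\sigma_n^*H$ is bounded.
The curve $b(\overline Y)$ is cut out by sections of a fixed multiple of $H$.
So the finite schemes $\sigma_n^{-1}(b(\overline Y))$ have bounded length.
They are all defined over one field of definition, so the points of $B$ have bounded degree over that field.

Thus the parameters with a connection lie in the union of a set of bounded height and a set of bounded degree.
By Lemma \ref{lem_points} (i), applied to $\overline Y$, infinitely many points lie outside this union.
\end{proof}

\section{Construction of orbits}\label{sec5}

The following theorem contains parts (i) and (ii) of Theorem \ref{main}.

\begin{thm}\label{thm_orbit}
A dynamical system $(X,f)$ over $\overline{k(t)}$ has property {\rm(M)} in each of the following cases.
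\begin{itemize}
\item[(a)] $k$ has infinite transcendence degree over its prime field.
\item[(b)] $k$ has characteristic zero and $\dim X\le2$.
\item[(c)] $f$ is birational and $\dim X\le3$.
\end{itemize}
\end{thm}

We need a form of a theorem of Cantat \cite{Can} and Bell--Rogalski--Sierra \cite{BRS}.
We include the standard argument, which works in any characteristic.

\begin{lem}\label{lem_hyp}
Assume that $K$ has finite transcendence degree and that $f$ is birational with no nonconstant invariant rational function.
Let $U$ be a smooth open set on which $f$ is an open immersion.
Then only finitely many hypersurfaces have the property that their components all meet $U$ and are cyclically permuted by $f$.
\end{lem}

\begin{proof}
Suppose not.
Take a field of definition $K_0$ over which $K$ is algebraic, and let $X_0$ be the smooth locus of the model over $K_0$.
Taking unions of conjugates, we get infinitely many reduced divisors $D_i$ on $X_0$, without common components, such that $f^*D_i=D_i$ on $U$.

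The Picard group of $X_0$ is finitely generated \cite{Kah}.
So is the group of units on $U$ modulo constants.
Hence there are $\dim X+1$ rational functions $\phi$, with linearly independent divisors in $\sum\mathbb ZD_i$, for which $(\phi\circ f)/\phi$ is constant.
These functions are algebraically dependent.
Eigenvectors with distinct eigenvalues are linearly independent, so two distinct monomials in them have the same eigenvalue.
The quotient of these monomials is a nonconstant invariant function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_orbit}]
We may assume that $X$ is normal.
The system and a given open set descend to $\overline{k_1(t)}$ for a countable algebraically closed $k_1\subset k$, which in case (a) we take of infinite transcendence degree.
Heights and Zariski density are preserved on extending $k_1$ to $k$.
So we may assume that $K$ is countable.
It is then enough to prove the following.
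\begin{itemize}
\item[($**$)] For every dense open $U$ and every field of definition $K_0$, there is $P\in U_f$ with $\alpha_f(P)=\delta_f$ whose orbit contains no $K_0$-rational point.
\end{itemize}
Indeed, let $Z_1,Z_2,\dots$ be all the proper closed subsets of $X$.
Choose $P_i$ by applying ($**$) to $U\setminus Z_i$ and to a field of definition over which $P_1,\dots,P_{i-1}$ are rational.
Then $S=\{P_i\}$ satisfies ($*$).

To prove ($**$) we may shrink $U$ and enlarge $K_0$.
So we assume that $U$ is smooth and that $f|_U$ is a quasi-finite morphism, which in case (c) is an open immersion.
If $\delta_f=1$, then ($**$) follows from Lemmas \ref{lem_omega} and \ref{lem_points} and (H4).
So assume $\delta_f>1$, and assume $U\subset W$, where $W$ is as in Lemma \ref{lem_curve}.

\emph{Case} (a).
We may assume that $U$ and $H$ are defined over $K_0$.
Call a point \emph{generic} if it lies in no proper closed subset defined over $\overline{K_0}$.
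Generic points exist by hypothesis, and their images under $f$ are generic.
Take a curve $\Gamma$ as in Lemma \ref{lem_curve} through a generic point.
Take a nonconstant function $\phi$ on $\Gamma$ and a field of definition $K_1\supset K_0(t)$ of $\Gamma$ and $\phi$.
All non-generic points of $\Gamma$ are algebraic over $K_1$.

Let $c\in k$ be transcendental over $K_1$, and take $P\in\Gamma$ with $\phi(P)=ct^n$.
Then $P$ is generic, and it is expanding if $n$ is large.
Its orbit lies in $U$ and in all the sets $V'$ of Theorem \ref{thm_suff}, and contains no $K_0$-rational point.
Together with (H4), this proves ($**$).

From now on $K$ has finite transcendence degree.
By Lemmas \ref{lem_points} (ii) and \ref{lem_curve}, every nonempty open set $\Omega\subset U_f$ contains an expanding point $P$ whose orbit has no $K_0$-rational point.
If this orbit is dense, Theorem \ref{thm_suff} (ii) finishes the proof.
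If some point of the orbit lies on an irreducible curve $\Gamma$ which is invariant under $f^r$, then (H3) gives
\begin{equation}\label{eq_curve}
\alpha_f(P)^r=\deg(f^r|_\Gamma).
\end{equation}

\emph{Case} (b).
Take $\Omega$ and $N$ as in the second part of Lemma \ref{lem_omega}.
Choose $\gamma'\in(1,\delta_f)$ so that $[(\gamma')^N,\delta_f^N)$ contains no integer, and let $V'$ be as in Theorem \ref{thm_suff}.
Since $\Omega$ is Zariski dense, we may shrink it so that $f^j(\Omega)\subset V'$ for $0\le j<N$.
Now take $P\in\Omega$ as above.

If its orbit is not dense, the closure of its $f^N$-orbit is an irreducible curve $\Gamma$.
For $0\le j<N$, the map $f^j$ sends $P$, and hence all but finitely many points of $\Gamma$, into $V'$.
So $f^n(P)\in V'$ for all large $n$, and $\underline\alpha_f(P)\ge\gamma'$.
By \eqref{eq_curve}, $\alpha_f(P)^N$ is an integer.
Therefore $\alpha_f(P)=\delta_f$.

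\emph{Case} (c).
Take $\Omega$ by Lemma \ref{lem_omega}, and $P\in\Omega$ as above.
For large $i$, the closure $Z$ of the orbit of $f^i(P)$ is independent of $i$.
Its components meet $U$ and are cyclically permuted by $f$.
Since $\underline\alpha_f(P)>1$ and $f|_U$ is an open immersion, \eqref{eq_curve} shows that $\dim Z\ge2$.
This settles the case $\dim X\le2$.

Let $\dim X=3$.
If $f$ has no nonconstant invariant function, we first remove from $U$ the hypersurfaces of Lemma \ref{lem_hyp}.
Then $Z=X$, and we are done.

Finally, let $\phi$ be a nonconstant invariant function. Here we prove (M) directly.
Let $K(Y)$ be the algebraic closure of $K(\phi)$ in $K(X)$.
By Lemma \ref{lem_red}, we may assume that $f$ acts trivially on $K(Y)$ and that $X\to Y$ is a morphism.
Since $Y$ is a curve over an algebraically closed field, the generic fiber is geometrically integral, by MacLane's theorem.
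The product formula for dynamical degrees (\cite{Dan}, \cite{Tru}) gives $\delta_f=\delta_{f_\eta}$.

By Theorem \ref{thm_family}, there are infinitely many $y$ such that $X_y$ is an integral surface meeting $U$ and $\delta_{f_y}=\delta_f$.
For each of them, the surface case gives a subset of $(U\cap X_y)_{f_y}$ satisfying ($*$) for $f_y$.
The union of these subsets satisfies ($*$) for $f$.
\end{proof}

\section{Construction of a counterexample}\label{sec6}

Part (iii) of Theorem \ref{main} will follow from a purely geometric statement.

\begin{thm}\label{thm_drop}
Let $K$ be an algebraically closed field of finite transcendence degree over its prime field, not algebraic over a finite field.
Then there is a birational self-map $f$ of $\mathbb P^3$ over $K(y)$ such that, for all but finitely many $y_0\in K$, the specialization $f_{y_0}$ is birational and $\delta_{f_{y_0}}<\delta_f$.
\end{thm}

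Let $t_1,\dots,t_e$ be a transcendence basis of $K$.
Let $\Lambda\subset K[y^{\pm1}]$ be the ring generated by the $t_l^{\pm1}$ and $y^{\pm1}$.
Then $\Lambda\cap K$ is infinite, and every $y_0\in K^\times$ is a root of a nonzero element of $\Lambda$.
Let $\sigma_0$ be the identity, and let $\sigma_1,\dots,\sigma_{M-1}$ be the maps
$$r\mapsto r\pm1,\qquad r\mapsto t_l^{\pm1}r,\qquad r\mapsto y^{\pm1}r.$$
They generate a group $G$ containing the translation by every monomial.
So $G\cdot0=\Lambda$.

We first list the elements of $\Lambda$ by a reversible machine.
The coding of counters by prime powers is classical (Minsky \cite{Min}, Conway \cite{Con}, and Morita \cite{Mor} for reversible machines).

\begin{defn}
A \emph{machine} is a finite directed graph with the following labels.
Each vertex $v$ carries positive integers $m_v,n_v$.
Each edge $\varepsilon:v\to w$ carries integers $0\le i_\varepsilon<m_v$ and $0\le j_\varepsilon<n_w$, and an element $\sigma_\varepsilon\in G$.
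Edges with the same source have distinct $i_\varepsilon$, and edges with the same target have distinct $j_\varepsilon$.
A \emph{step} of the machine is
$$(v,\ m_v\nu+i_\varepsilon,\ r)\longmapsto(w,\ n_w\nu+j_\varepsilon,\ \sigma_\varepsilon(r))\qquad(\nu\in\mathbb Z_{\ge0}).$$
We call $r$ the \emph{register}.
\end{defn}

\begin{lem}\label{lem_machine}
There is a machine with a vertex $v_0$, entered by no edge, such that the run from $(v_0,1,0)$ never stops and every element of $\Lambda$ is the register after some step.
\end{lem}

\begin{proof}
The integer will always be of the form $2^{\mathsf A}3^{\mathsf B}5^{\mathsf C}$, and we call $\mathsf A,\mathsf B,\mathsf C$ counters.
We assemble the machine from pieces having input vertices (with $n_v=1$) and output vertices (with $m_v=1$).
An output is linked to an input by an edge with $i=j=0$, and each is linked at most once.
Edges act trivially on the register unless otherwise stated.
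The \emph{mirror image} of a piece is obtained by reversing the edges and exchanging $m$ with $n$ and $i$ with $j$. It performs the runs of the piece backwards.

A \emph{fork} for the counter belonging to the prime $p$ has an input with $m=p$.
One edge, with $i=j=0$, goes to a first output with $n=1$.
The edges with $i=j=1,\dots,p-1$ go to a second output with $n=p$.
So a positive counter is lowered by one and we leave by the first output, while a zero counter is unchanged and we leave by the second.
A \emph{join} is the mirror image of a fork.
Its first input raises the counter, and its second input may be used when the counter is zero.

Link a join for $\mathsf B$ and $M$ forks for $\mathsf A$ in a cycle, using the first input of the join and the first outputs of the forks.
Number the forks $0,\dots,M-1$, starting after the join.
If we enter at the second input of the join with $(\mathsf A,\mathsf B)=(M\nu+i,0)$, we leave by the second output of fork $i$ with $(0,\nu)$.
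Follow each exit by a similar cycle, with a single fork and with $\mathsf A,\mathsf B$ exchanged.
We obtain a piece POP, which sends $(M\nu+i,0)$ to $(\nu,0)$ and leaves by its output $i$.
Let PUSH be its mirror image.

Take one POP, one PUSH, and a fork $F$ and two joins $J,J'$ for $\mathsf C$.
Link them as follows.
\begin{itemize}
\item PUSH goes to $F$. The first output of $F$ goes to input $1$ of PUSH, and its second output goes to the second input of $J$.
\item $J$ goes to POP, and $J'$ goes to input $0$ of PUSH.
\item Output $i$ of POP goes to input $i+1$ of PUSH for $1\le i\le M-2$. Output $M-1$ goes to the first input of $J$, and output $0$ goes to the first input of $J'$.
\end{itemize}
A link leaving output $i$ of POP applies $\sigma_i^{-1}$ to the register, and a link entering input $i'$ of PUSH then applies $\sigma_{i'}$.
Let $v_0$ be the second input of $J'$.

Suppose that we leave PUSH with $\mathsf B=0$ and with values $(\mathsf A,\mathsf C,r)$.
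We claim that we later enter POP with the same values, and that meanwhile the register takes all values $\sigma_{i_l}\cdots\sigma_{i_1}(r)$ with $1\le l\le\mathsf C$ and $i_1,\dots,i_l\ge1$.
This is clear for $\mathsf C=0$.
If $\mathsf C>0$, we lower $\mathsf C$ and push the digit $1$.
By induction we come to pop this digit, and then we push $2$, and so on.
After popping $M-1$ we restore $\mathsf C$ and enter POP.
This proves the claim.

The run from $v_0$ leaves PUSH with $(\mathsf A,\mathsf C,r)=(0,0,0)$.
Entering POP with $(0,\mathsf C,0)$ leads to leaving PUSH with $(0,\mathsf C+1,0)$.
So the register visits all of $G\cdot0$.
\end{proof}

Next we realize this machine by a birational map of $\mathbb A^3$, with coordinates $(x,u,z)$, acting on formal arcs.
The idea of controlling degrees through the orbits of contracted divisors is familiar; see for example \cite{BDJ}.

Take five disjoint copies of the machine.
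In each copy reset $n_{v_0}=2$, and add an \emph{entrance}, that is, an arrow $\varepsilon$ with no source, with target $v_0$ and with $j_\varepsilon=1$.
Entrances are not counted as edges.
Choose distinct elements of $K$, called \emph{states}: two elements $v^+,v^-$ for each vertex $v$, one element $\varepsilon$ for each edge or entrance $\varepsilon$, and one spare element.
Let $\mathcal E\subset K$ be the set of the five entrances.

We work simultaneously over $F=K(y)$ (the \emph{generic} case) and over $F=K$ with $y$ specialized to some $y_0\in K^\times$ (the \emph{special} case).
Let $u_*,z_*$ be indeterminates.
An \emph{arc} is a triple $(x,u,z)$ of elements of $F(u_*,z_*)((s))$ which are algebraically independent over $F$.
Birational maps over $F$ act on arcs.

\begin{defn}
Let $q$ be a state, $a,b\in\mathbb Z$ and $r\in F$.
An arc has \emph{type} $(q,a,b,r)$ if, for some $\theta\ne0$,
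$$x=q+s+O(s^4),\quad\ord u=-2b-1,\quad z=s^{-2a-1}(1+rs+\theta s^2+O(s^3)).$$
It is \emph{exposed}, of type $(q,*,b,r)$, if the last condition is replaced by $z=r+\theta s+O(s^2)$.
The \emph{initial arcs} are $\gamma_q=(q+s,u_*,z_*)$ for $q\in\mathcal E$.
\end{defn}

Set $\mathcal R=K[y^{\pm1}][x,u,z]$.
An \emph{elementary map} replaces one coordinate $\xi$ by $(p_1\xi+p_2)/p_3$, where $p_1,p_2,p_3\in\mathcal R$ do not involve $\xi$ and $p_1p_3\ne0$.
It induces an automorphism of $\mathcal R[1/p_1p_3]$.
The irreducible factors of $p_1p_3$ are its \emph{critical factors}.
All the maps below are products of elementary maps.

For each state $q$ choose $R_q\in K[x]$ with $R_q\equiv(x-q)^2 \bmod (x-q)^5$ and $R_q\equiv1 \bmod (x-q')^3$ for all other states $q'$.
For $q\ne q'$, let $S_z(q,q')$ be the result of applying, in this order,
$$z\mapsto R_q(x)z,\qquad x\mapsto x+\frac{q'-q}{1+z^4},\qquad z\mapsto z/R_{q'}(x).$$
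The first map lowers $a$ by one in the state $q$.
The second preserves the type if $a\ge0$, and adds $q'-q$ to the state if $a<0$.
The third raises $a$ by one in the state $q'$.
So on types with $a,b\ge0$, the map $S_z(q,q')$ preserves $b$ and $r$, and acts on $(q,a)$ by
$$(q,a+1)\mapsto(q,a),\qquad(q,0)\mapsto(q',0),\qquad(q',a)\mapsto(q',a+1),$$
fixing all other pairs.
Define $S_u(q,q')$ in the same way with $u$ in place of $z$. It acts likewise on $(q,b)$.

Think of $(q,a)$ as the card at depth $a$ in an infinite pile $q$.
Then $S_z(q,q')$ moves the top card of pile $q$ onto pile $q'$.
These moves are the generators of Houghton's group \cite{Hou}.
With at least three piles, any rearrangement of finitely many cards is a product of such moves.

We now define $g=g_4\circ g_3\circ g_2\circ g_1$.
Let $g_2$ be a product of maps $S_z$ which acts by
\begin{gather*}
(v^-,a+m_v)\mapsto(v^-,a),\qquad(v^+,a)\mapsto(v^+,a+n_v)\qquad(a\ge0),\\
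(v^-,i_\varepsilon)\mapsto(\varepsilon,0),\qquad(\varepsilon,0)\mapsto(w^+,j_\varepsilon)\qquad(\varepsilon:v\to w),
\end{gather*}
where the last rule also applies to entrances.
The rules have distinct sources and distinct targets, by the definition of a machine.
They extend to a rearrangement of finitely many cards, if we send unassigned cards to the spare pile and fill unassigned places from it.
So $g_2$ exists.
Let $g_3$ be the product of the maps $S_u(v^+,v^-)$ over all vertices $v$.

Let $g_1$ be given by $u\mapsto u/\prod_{q\in\mathcal E}(x-q)$ and $z\mapsto A_1(x)+B_1(x)z$.
Let $g_4$ be given by $z\mapsto A_4(x)+B_4(x)z$.
Here the $B_i$ are polynomials, and the $A_i$ are polynomials divided by the product of $x-q$ over all states $q$.
Their coefficients lie in $K$ for $i=1$ and in $K[y^{\pm1}]$ for $i=4$.
We prescribe their expansions in $\tau=x-q$, up to $O(\tau^3)$, as follows.
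$$
\begin{array}{l|cccc}
\text{state }q&A_1&B_1&A_4&B_4\\ \hline
\text{an edge with }\sigma_q(r)=\lambda r+\kappa&1/\tau&1&\kappa-\lambda/\tau&\lambda\\
\text{an entrance}&1/\tau&\tau&0&1\\
\text{any other state}&0&1&0&1
\end{array}
$$
Then $g_1(\gamma_q)$ has type $(q,0,0,0)$.
For an edge $\varepsilon$, the map $g_1$ sends type $(\varepsilon,*,b,r)$ to $(\varepsilon,0,b,r)$, and $g_4$ sends type $(\varepsilon,0,b,r)$ to $(\varepsilon,*,b,\sigma_\varepsilon(r))$.
Both maps preserve the types $(v^\pm,a,b,r)$ with $a\ge0$.

Finally, take distinct $c_1,\dots,c_L\in\Lambda\cap K$, where $L$ will be large in terms of $g$.
Set
$$Q(z)=\prod_{i=1}^L(z-c_i),\qquad T:x\mapsto x+\frac1{u^5Q(z)},\qquad f=T\circ g.$$
The map $T$ preserves all types with $a,b\ge0$ and all exposed types with $b\ge0$.
Indeed, on such arcs $\ord u^{-5}\ge5$ and $\ord Q(z)\le1$.

\begin{lem}\label{lem_run}
\begin{itemize}
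\item[]
\item[(i)] $f(\gamma_q)$ has type $(v_0^-,1,0,0)$.
For an edge $\varepsilon:v\to w$, iteration of $f$ takes an arc of type $(v^-,m_v\nu+i_\varepsilon,0,r)$ to type $(\varepsilon,*,\nu,\sigma_\varepsilon(r))$.
An arc of type $(\varepsilon,*,\nu,r')$ spends the next $\nu$ iterations in the state $w^+$, and then has type $(w^-,n_w\nu+j_\varepsilon,0,r')$.
\item[(ii)] Consider an elementary factor of $f$ at the moment when it is applied along one of these orbits.
The orders of its critical factors on the arc depend neither on the register nor on whether we are in the generic or the special case, with one exception.
The factor $z-c_i$ of $T$ has order $1$ on an exposed arc with register $c_i$, and order $0$ on the other exposed arcs.
\end{itemize}
\end{lem}

\begin{proof}
(i) The map $g_2$ sends $(q,0,0,0)$ to $(v_0^+,1,0,0)$, and $g_3$ changes the state to $v_0^-$.
In the state $v^-$, each iteration sends $(a,b)$ to $(a-m_v,b+1)$ while $a\ge m_v$.
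When $a=i_\varepsilon$, the map $g_2$ changes the state to $\varepsilon$, and $g_4$ exposes the arc.
In the next iteration $g_2\circ g_1$ gives the state $w^+$ and $a=j_\varepsilon$.
From then on $g_3$ lowers $b$ by one and $g_2$ raises $a$ by $n_w$, until $g_3$ is applied with $b=0$ and changes the state to $w^-$.

(ii) The triples $(q,a,b)$ evolve independently of the register and of the case.
They determine the orders of $u$ and of $x-c$ for $c\in K$.
They also determine the orders of $u-c$ and $z-c$ whenever $u$, respectively $z$, has odd order.
This covers the factors of $1+u^4$ and $1+z^4$, and the factors $z-c_i$ on arcs which are not exposed.
The factors of $B_4$ have order zero, because $B_4(q)$ is a unit of $K[y^{\pm1}]$ for every state $q$.
The exception is clear from $\theta\ne0$.
\end{proof}

The degree of a rational function of $(x,u,z)$ is the maximum of the degrees of its reduced numerator and denominator.
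Write $f^n=(x_n,u_n,z_n)$ and $d_n=\deg x_n$.

\begin{lem}\label{lem_deg}
There is $C\ge\deg g$, independent of $Q$ and $y_0$, such that for $L\ge72C^2$ we have, in the generic and in the special case,
$$\deg u_n+\deg z_n\le2d_n,\qquad d_{n+1}\ge\tfrac L4d_n,$$
$$\deg u_{n+1}\le3Cd_n,\qquad\deg Q(z_{n+1})\le d_{n+1}+18Cd_n.$$
\end{lem}

\begin{proof}
The degree of $g$ is bounded independently of $y_0$.
So for suitable $C$ the coordinates of $g\circ f^n$ have degree at most $C(d_n+\deg u_n+\deg z_n)$.
The last two of them are $u_{n+1}$ and $z_{n+1}$.

Write $z\circ g=p/p'$ with polynomials $p,p'$.
This function has a pole on $\gamma_q$, so it depends on $x$.
Hence $p(X,u_n,z_n)-z_{n+1}p'(X,u_n,z_n)$ is a nonzero polynomial in $X$ with root $x_n$.
Clearing denominators and using the rational root theorem, we get, after enlarging $C$,
\begin{equation}\label{eq_root}
d_n\le\deg z_{n+1}+C(\deg u_n+\deg z_n).
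\end{equation}

We show by induction that $\deg u_n+\deg z_n\le2d_n$ and $\deg z_{n+1}\ge d_n/2$.
Both hold for $n=0$.
If they hold for $n$, the coordinates of $g\circ f^n$ have degree at most $3Cd_n$.
The formula for $T$ then gives
$$|d_{n+1}-L\deg z_{n+1}|\le18Cd_n.$$
So $d_{n+1}\ge Ld_n/4$, and $\deg u_{n+1}+\deg z_{n+1}\le6Cd_n\le d_{n+1}/(2C)$.
By \eqref{eq_root}, $\deg z_{n+2}\ge d_{n+1}/2$.
This completes the induction and proves all the assertions.
\end{proof}

From now on $f,x_n,d_n$ refer to the generic case, and a superscript $0$ marks the special case.
Lemma \ref{lem_deg} gives $d_n\le\deg f^n\le3d_n$, and the same in the special case.
Since degrees of self-maps of $\mathbb P^3$ are submultiplicative,
\begin{equation}\label{eq_delta}
\lim_{n\to\infty}d_n^{1/n}=\delta_f>1,\qquad d_n^0\ge\delta_{f_{y_0}}^n/3.
\end{equation}

The next lemma shows that the numerator and the denominator of $x_n$ acquire a large common factor at every $y_0$.
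Write $x_n=P_n/P_n'$ with $P_n,P_n'$ coprime in $\mathcal R$.

\begin{lem}\label{lem_factor}
There are integers $e_{i,m}\ge0$ for $1\le i\le L$ and $m\ge0$, with $\sum_ie_{i,m}\ge d_m$, which have the following property.
For each $y_0\in K^\times$ there are $N_1,\dots,N_L\ge1$ such that, for all $n$ and all $q\in\mathcal E$, both $P_n|_{y=y_0}$ and $P_n'|_{y=y_0}$ are divisible by $(x-q)^{b_n}$, where
$$b_n=\sum_{i:\,N_i\le n}e_{i,n-N_i}.$$
\end{lem}

\begin{proof}
Let $\phi=p/p'$ with $p,p'$ coprime in $\mathcal R$.
For an arc $\gamma$, set
$$o(\phi,\gamma)=\min\{\ord p(\gamma),\ \ord p'(\gamma)\}.$$
For a special arc we put $y=y_0$ in $p$ and $p'$, without cancelling common factors.

Let $\psi$ be an elementary factor of $f$.
It is an automorphism of the ring obtained from $\mathcal R$ by inverting its critical factors $\pi$.
So a reduced numerator and denominator of $\phi\circ\psi$ are given by $\prod_\pi\pi^{e_\pi}\cdot(p\circ\psi,\,p'\circ\psi)$ for some integers $e_\pi$.
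No critical factor vanishes identically at $y=y_0$.
Hence, for generic and special arcs alike,
\begin{equation}\label{eq_o}
o(\phi\circ\psi,\gamma)=o(\phi,\psi(\gamma))+\sum_\pi e_\pi\ord\pi(\gamma).
\end{equation}
Let $e_{i,m}$ be the exponent of $z-c_i$ for $\phi=x_m$ and $\psi=T$.

Let $\gamma$ be an arc whose first $n$ iterates are described by Lemma \ref{lem_run}.
Apply \eqref{eq_o} to all the elementary factors of $f^n$, and note that $o(x,f^n(\gamma))=0$.
By Lemma \ref{lem_run} (ii),
\begin{equation}\label{eq_sum}
o(x_n,\gamma)=\omega+\sum_{j=1}^n\sum_{i=1}^Le_{i,n-j}\,\chi_{ij}(\gamma).
\end{equation}
Here $\chi_{ij}(\gamma)$ is $1$ if $f^j(\gamma)$ is exposed with register $c_i$, and $0$ otherwise.
The integer $\omega$ depends neither on the registers nor on the case.

\emph{The exponents are non-negative.}
Fix an edge $\varepsilon$.
For $r\in K$ consider the generic arc $\eta_r=(\varepsilon+s,\ u_*s^{-2m-1},\ r+z_*s)$, which has type $(\varepsilon,*,m,r)$.
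By Lemma \ref{lem_run} (i), none of the arcs $f^j(T(\eta_r))$ with $1\le j\le m$ is exposed.
So \eqref{eq_o} and \eqref{eq_sum} give
$$e_{i,m}=o(x_m\circ T,\eta_{c_i})-o(x_m\circ T,\eta_r)\qquad\text{if }Q(r)\ne0.$$
For $p\in\mathcal R$, the coefficients of the series $p(\eta_r)$ are polynomials in $r$.
So its order is smallest for general $r$.
Therefore $e_{i,m}\ge0$.

\emph{Their sum is large.}
The functions $P_m\circ T$ and $P_m'\circ T$ have poles of order at most $d_m$ along the plane at infinity, and at most $5d_m$ along $u=0$.
Hence $\deg(x_m\circ T)\le6d_m+\sum_ie_{i,m}$.
On the other hand,
$$\tfrac L4d_m\le d_{m+1}=\deg(x_m\circ T\circ g)\le C\deg(x_m\circ T).$$
Since $L\ge72C$, we get $\sum_ie_{i,m}\ge d_m$.

\emph{The common factor.}
Take a nonzero $\Phi\in\Lambda$ with $\Phi(y_0)=0$.
By Lemmas \ref{lem_machine} and \ref{lem_run}, there is $N_i$ such that the generic arc $f^{N_i}(\gamma_q)$ is exposed with register $c_i+\Phi$.
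The same $N_i$ serves for all five copies.
The special registers are the values at $y_0$ of the generic ones.
So $\chi_{ij}(\gamma_q^0)\ge\chi_{ij}(\gamma_q)$ for all $i,j$, with strict inequality for $j=N_i$.
Also $o(x_n,\gamma_q)=0$, because $P_n$ and $P_n'$ are coprime.
Thus \eqref{eq_sum} gives $o(x_n,\gamma_q^0)\ge b_n$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_drop}]
The common factor also appears along the iterated preimages of the planes $x=q$. We count these on a line.

Take a nonzero $\Delta\in\mathcal R$, divisible by $x-q$ for all $q\in\mathcal E$, such that $g$ defines an open immersion $\{\Delta\ne0\}\to\Spec\mathcal R$.
It does not depend on $Q$.
Let $y_0\in K^\times$ be such that $\Delta^0=\Delta|_{y=y_0}\ne0$. This excludes finitely many values.

Let $\ell\subset\mathbb P^3$ be the generic line, defined over an algebraically closed extension of $K$.
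Restriction to $\ell$ preserves the degrees of rational functions over $K$.
Let $\Sigma_j\subset\ell$ consist of the point at infinity and of the zeros on $\ell$ of
$$\Delta^0\circ f_{y_0}^i,\qquad u^0_{i+1},\qquad Q(z^0_{i+1})\qquad(0\le i<j).$$
By induction on $j$, for $p\in\ell\setminus\Sigma_j$ the self-map $f^j$ of the fourfold $\Spec\mathcal R$ is a local isomorphism at $(y_0,p)$.
By Lemma \ref{lem_deg}, there is $C'$, independent of $Q$ and $y_0$, such that
$$\#\Sigma_j\le1+\sum_{i<j}(d^0_{i+1}+C'd_i^0).$$
Since $d_{i+1}^0\ge Ld_i^0/4$, we can fix $L\ge72C^2$ so large that $\#\Sigma_j\le2d_j^0$ for all $j$ and $y_0$.

Since $f_{y_0}^j$ is birational, the differential of $x_j^0$ is nonzero.
So $x_j^0|_\ell$ is separable.
By the Riemann--Hurwitz formula, the five points of $\mathcal E$ have at least $5d_j^0-(2d_j^0-2)$ preimages on $\ell$.
Let $\Theta_j$ be the set of these preimages which are not in $\Sigma_j$.
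Then $\#\Theta_j\ge d_j^0$.
The sets $\Theta_j$ are pairwise disjoint, because $\Theta_j\subset\Sigma_{j+1}\setminus\Sigma_j$.

Let $p\in\Theta_j$ with $j\le n$.
In the local ring of the fourfold at $(y_0,p)$, the functions $P_{n-j}\circ f^j$ and $P'_{n-j}\circ f^j$ are coprime.
So they agree with $P_n$ and $P_n'$ up to a common unit.
By Lemma \ref{lem_factor}, the restrictions of $P_n$ and $P_n'$ to $\{y_0\}\times\ell$ both vanish at $p$ to order at least $b_{n-j}$.
One of these restrictions is a nonzero polynomial of degree at most $d_n$.
Therefore
$$d_n\ge\sum_{j=0}^nd_j^0\,b_{n-j}.$$

Let $0<\rho<1/\delta_f$ and $N=\max_iN_i$.
By \eqref{eq_delta}, the sum $D=\sum_nd_n\rho^n$ is finite.
We obtain
$$D\ge\Bigl(\sum_jd_j^0\rho^j\Bigr)\Bigl(\sum_{i,m}e_{i,m}\rho^{m+N_i}\Bigr)\ge\rho^ND\sum_jd_j^0\rho^j.$$
Cancelling $D$ and letting $\rho\to1/\delta_f$ gives $\sum_jd_j^0\delta_f^{-j}\le\delta_f^N$.
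By \eqref{eq_delta} again, $\sum_j(\delta_{f_{y_0}}/\delta_f)^j$ converges.
Hence $\delta_{f_{y_0}}<\delta_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(iii)}]
Apply Theorem \ref{thm_drop} to $K=\overline{k(t)}$.
Let $\Xi\subset\mathbb P^1(K)$ consist of $\infty$ and the finitely many excluded parameters.
After a translation by a general element of $K^3$, we may assume that $f$ is regular at the origin and that $f(0)$ is a nonzero vector of $K(y)^3$.

Let $X\to\mathbb P^1$ be the $\mathbb P^3$-bundle with affine fiber coordinates $(x,u,z)$ outside $\Xi$, and $\xi=\epsilon^{-N}(x,u,z)$ near each point of $\Xi$.
Here $\epsilon$ is a local parameter at that point and $N$ is a large integer.
Then $X$ is a smooth projective rational fourfold, and $f$ induces a birational self-map $\tilde f$ of $X$.
By the product formula, $\delta_{\tilde f}=\delta_f>1$.

Near a point of $\Xi$, the map $\tilde f$ is $\xi\mapsto(\epsilon^N:f(\epsilon^N\xi))$.
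We have $f(\epsilon^N\xi)=f(0)+O(\epsilon^{N-N_0})$ with $N_0$ independent of $N$.
So for large $N$ the fiber $\epsilon=0$ is contracted to a single point.
Any point of $X_{\tilde f}$ in this fiber therefore has finite orbit and arithmetic degree $1$.
If $P\in X_{\tilde f}$ lies over $y_0\notin\Xi$, then (H4) gives
$$\overline\alpha_{\tilde f}(P)=\overline\alpha_{f_{y_0}}(P)\le\delta_{f_{y_0}}<\delta_{\tilde f}.$$
This proves the assertion for $d=4$.
For $d>4$, take the product with the identity of $\mathbb P^{d-4}$.
\end{proof}

\end{document}
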